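\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\de\db}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}#2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Blowup rates on Fano manifolds]{Blowup rates of the K\"ahler-Ricci flow and the continuity method on Fano manifolds}
\author{Claude}
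\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Fano manifold with no K\"ahler-Einstein metric, we find the order of growth of the K\"ahler potentials along Aubin's continuity method and along the normalized K\"ahler-Ricci flow, and with it the rate at which the volume forms decay away from a subvariety. For the flow we also estimate the potential at all times, outside a pluripolar set that depends only on the manifold. The limit spaces are allowed to be singular. The main ingredient is a Moser-Trudinger inequality at the critical exponent, with almost extremal functions of logarithmic size.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n$-dimensional Fano manifold, and fix a K\"ahler metric $\omega_0\in 2\pi c_1(X)$. There are two classical ways to look for a K\"ahler-Einstein (KE) metric starting from these data. One is the normalized K\"ahler-Ricci flow
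\begin{equation}\label{flow1}
\frac{\de\omega_t}{\de t}=-\Ric(\omega_t)+\omega_t,
\end{equation}
which exists for all $t\geq 0$ \cite{Ca}. The other is Aubin's continuity method \cite{Au}
\begin{equation}\label{cont1}
\Ric(\ti\omega_t)=t\ti\omega_t+(1-t)\omega_0 .
\end{equation}
Throughout this paper $X$ is assumed to have no KE metric, so in particular $n\geq 2$. The maximal interval on which \eqref{cont1} can be solved is then $[0,R)$, where $R=R(X)\in(0,1]$ is the greatest Ricci lower bound of $X$ \cite{Sz}. By \cite{Li}, $R=1$ exactly when $X$ is K-semistable. Our aim is to determine how fast these two families degenerate on the fixed manifold $X$.

We first pass to potentials. Define $h_0$ by $\Ric(\omega_0)-\omega_0=\ddbar h_0$ and $\int_Xe^{h_0}\omega_0^n=\int_X\omega_0^n=:V$, and consider the probability measures
$$\mu_0=V^{-1}e^{h_0}\omega_0^n,\qquad \MA(\vp)=V^{-1}(\omega_0+\ddbar\vp)^n .$$
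Then $\omega_t=\omega_0+\ddbar\vp_t$ and $\ti\omega_t=\omega_0+\ddbar\ti\vp_t$, where
\begin{equation}\label{ma}
\MA(\vp_t)=e^{\dot\vp_t-\vp_t}\mu_0,\qquad \MA(\ti\vp_t)=e^{-t\ti\vp_t}\mu_0,
\end{equation}
and $\vp_0$ is the constant chosen in \cite[(2.10)]{PSS}.

Nadel \cite{Na} showed that a subsequence of the measures $\ti\omega_t^n$ tends weakly to zero outside a proper subvariety, and Clarke-Rubinstein \cite{CR} did the same for the flow. Tosatti \cite{To} made this convergence locally uniform. For each $\ve>0$ he found a sequence of times $t_i$ and a subvariety $S_\ve$ such that
\begin{equation}\label{tos}
-\vp_{t_i}+(1-\ve)\sup_X\vp_{t_i}\leq C_K\quad\text{on compact sets }K\subset X\backslash S_\ve ,
\end{equation}
and similarly for $\ti\vp_t$. Once the partial $C^0$ estimate was established \cite{Sz2,CW}, McCleerey-Tosatti \cite{MT} obtained \eqref{tos} with $\ve=0$, along a subsequence of any given sequence. By \eqref{ma}, the decay of the volume forms is thus governed by $\sup_X\vp_t$ and $\sup_X\ti\vp_t$, but these works give no rate for either quantity. Recently Lam \cite{La} described the flow up to bounded Mabuchi distance, by an expansion in $\log t,\log\log t,\dots$, when $R=1$ and the K-polystable degeneration of $X$ is smooth.

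Here we find the rates on every $X$, and for the flow we also dispense with subsequences. Put $\tau(t)=\log t$ if $R=1$, and $\tau(t)=t$ if $R<1$.

\begin{thm}\label{main}
Let $X$ be a Fano manifold without K\"ahler-Einstein metrics. There is a constant $C$, depending only on $(X,\omega_0)$, such that the following statements hold.

\smallskip\noindent
{\rm (a)} For all $t$ sufficiently large, respectively sufficiently close to $R$,
\begin{gather}
C^{-1}\tau(t)\leq\sup_X\vp_t\leq C\tau(t),\label{rate1}\\
C^{-1}\log\frac{1}{R-t}\leq\sup_X\ti\vp_t\leq C\log\frac1{R-t}.\label{rate2}
\end{gather}

\noindent
{\rm (b)} Given any sequence $t_i\to\infty$, respectively $t_i\to R$, there are a subsequence and a proper subvariety $S\subset X$ such that, on each compact subset of $X\backslash S$ and for all large $i$,
\begin{gather*}
e^{-C\tau(t_i)}\omega_0^n\leq\omega_{t_i}^n\leq e^{-\tau(t_i)/C}\omega_0^n,\\
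(R-t_i)^{C}\omega_0^n\leq\ti\omega_{t_i}^n\leq (R-t_i)^{1/C}\omega_0^n .
\end{gather*}

\noindent
{\rm (c)} There is a pluripolar set $P\subset X$, independent of $\omega_0$, such that
\begin{equation}\label{alltimes}
\sup_{t\geq0}\Big(-\vp_t(x)+(1-\ve)\sup_X\vp_t\Big)<\infty
\end{equation}
for all $x\notin P$ and all $\ve>0$. If $R=1$, there is an $\omega_0$-plurisubharmonic function $U\leq-1$, $U\not\equiv-\infty$, such that
\begin{equation}\label{U}
-\vp_t+\sup_X\vp_t\leq C|U|(\log t)^{5/6}\quad\text{on }X\times[2,\infty).
\end{equation}
If $R<1$, then $P$ is a nonempty proper subvariety, $t^{-1}\sup_X\vp_t$ has a limit $\lambda>0$, and $\vp_t/t\to\lambda$ locally uniformly on $X\backslash P$.
\end{thm}

To our knowledge the rates for the continuity method are new, both for $R<1$ and for $R=1$. So are the statements about the flow when $R=1$ and the K-polystable degeneration is singular. That case occurs already for the strictly K-semistable threefold in family 2.26 (see \cite{ACC}). When the degeneration is smooth, the expansion in \cite{La} is more precise than \eqref{rate1}. The statements about the flow for $R<1$ follow quickly from work of Chen-Sun-Wang \cite{CSW} and Han-Li \cite{HL}, and we include them to complete the picture.

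The logarithmic upper bounds come from a result about the twisted Ding functionals
\begin{gather*}
\D_t(\vp)=-\log\int_Xe^{-t\vp}\mu_0-tE(\vp),\\
E(\vp)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\vp\,(\omega_0+\ddbar\vp)^j\wedge\omega_0^{n-j}.
\end{gather*}

\begin{thm}\label{crit}
The functional $\D_R$ is bounded below on the space of K\"ahler potentials. Moreover there is $C$ such that for every $0<\ve\leq\frac12$ some K\"ahler potential $\psi$ satisfies
$$\D_R(\psi)\leq\inf\D_R+\ve,\qquad \osc\psi\leq C\log\frac1\ve .$$
\end{thm}

The first assertion answers a question of Song-Wang \cite{SW}, who proved it for toric manifolds. For $R=1$ it is due to Li \cite{Li}. It is the second assertion that produces the rates.

Two questions are left open. We do not know whether $P$ lies in a proper subvariety when $R=1$, and we have no analogue of (c) for the continuity method. Both are related to the expectation in \cite{MT} that the normalized potentials have a unique limit.

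\section{Proof of the main theorem}

In this section we deduce Theorem \ref{main} from Theorem \ref{crit}, which is proved in Section \ref{sect3}. The letters $C$ and $c$ stand for uniform positive constants, and $a\asymp b$ means $ca\leq b\leq Ca$. We begin with some known estimates. Until the proof starts, $(\omega,\vp)$ denotes either $(\omega_t,\vp_t)$ with $t\geq0$, or $(\ti\omega_t,\ti\vp_t)$ with $R/2\leq t<R$. In both families $\sup_X\vp$ is unbounded, because $X$ has no KE metric \cite{PSS,Ti}.

The normalized Ricci potential of $\omega_t$ is $h_t=-\dot\vp_t-\log\int_Xe^{-\vp_t}\mu_0$. Perelman's estimate (see \cite{ST,PSS}) and \eqref{ma} give
\begin{equation}\label{pere}
|\dot\vp_t|+|h_t|\leq C,\qquad \int_Xe^{-\vp_t}\mu_0\asymp1 .
\end{equation}
The metrics $\omega$ satisfy uniform Sobolev and Poincar\'e inequalities, and their Green functions are uniformly bounded below (see \cite{BM} for $\ti\omega_t$ and \cite{Ye,Zh,Ru} for $\omega_t$). So for $A\geq 0$,
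\begin{equation}\label{green}
\Delta_\omega f\geq-A\quad\Longrightarrow\quad \sup_Xf\leq\int_Xf\,\MA(\vp)+CA .
\end{equation}
We have $\inf_X\vp\leq C$ and $\sup_X\vp\geq -C$ by \eqref{ma} and \eqref{pere}. Together with the Harnack inequality $-\inf_X\vp\leq n\sup_X\vp+C$ of \cite{Ti,Ru}, this gives
\begin{equation}\label{harn}
\sup_X\vp-C\leq\osc\vp\leq(n+1)\sup_X\vp+C .
\end{equation}
It is therefore enough to prove (a) for the oscillation.

Next, suppose that $\chi=\ti\omega_t+\ddbar v$ is a K\"ahler metric. Since $\Ric(\ti\omega_t)>0$, the Chern-Lu inequality gives $\Delta_{\ti\omega_t}(\log\tr{\ti\omega_t}{\chi}+Av)\geq\tr{\ti\omega_t}{\chi}-nA$, with $A$ depending only on an upper bound for the bisectional curvature of $\chi$. Hence
\begin{equation}\label{chernlu}
\chi\leq nAe^{A\osc v}\,\ti\omega_t .
\end{equation}
Along the flow we have $(\de_t-\Delta)\log\tr{\omega_t}{\omega_0}\leq C\tr{\omega_t}{\omega_0}$. For $t\geq 1$, apply the maximum principle to $(s-t+1)\log\tr{\omega_s}{\omega_0}-A\vp_s$ with $s\in[t-1,t]$ and $A$ large. Using \eqref{pere} we get $\omega_0\leq Ce^{A\osc\vp_t}\omega_t$. Since \eqref{ma} bounds the volume forms, in both families
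\begin{equation}\label{c2}
ce^{-C\osc\vp}\omega_0\leq\omega\leq Ce^{C\osc\vp}\omega_0 .
\end{equation}
Consequently every smooth $(1,0)$ vector field $Z$ satisfies
\begin{equation}\label{vf}
\min_{Z_0\in H^0(X,TX)}\|Z-Z_0\|_{L^2(\omega)}\leq Ce^{C\osc\vp}\|\db Z\|_{L^2(\omega)},
\end{equation}
since such an estimate holds for $\omega_0$ and the operator $\db$ does not depend on the metric.

The partial $C^0$ estimate \cite{Sz2,CW} says that for $m$ sufficiently divisible
\begin{equation}\label{pc0}
\Big|\vp-\frac1m\log\sum_j|S_j|_0^2\Big|\leq C .
\end{equation}
Here $|\cdot|_0$ is a fixed metric on $K_X^{-m}$ with curvature $m\omega_0$, and $\{S_j\}$ is a basis of $H^0(X,K_X^{-m})$ which is orthonormal for $\int_X|S|_0^2e^{-m\vp}\MA(\vp)$.

Finally, $\D_t(\psi)=-\log\int_Xe^{-t(\psi-E(\psi))}\mu_0$ is concave in $t$ for each K\"ahler potential $\psi$. As $\inf\psi\leq E(\psi)\leq\sup\psi$, we have
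\begin{equation}\label{lip}
|\D_t(\psi)-\D_s(\psi)|\leq|t-s|\osc\psi .
\end{equation}
For $0<t<R$ the potential $\ti\vp_t$ minimizes $\D_t$ (see \cite{Be}). Thus
$$\beta(t):=\inf\D_t=-tE(\ti\vp_t)$$
is smooth, concave and nonpositive. In terms of Aubin's functionals,
$$y(t):=-\beta'(t)=E(\ti\vp_t)-\int_X\ti\vp_t\,\MA(\ti\vp_t)=(I-J)(\ti\vp_t)\geq 0 .$$
Recall that $I(\psi)=\int_X\psi\,(\MA(0)-\MA(\psi))$ and $I\geq I-J\geq I/(n+1)$. Applying \eqref{green} to $\omega_0$ and $\ti\omega_t$ we obtain
\begin{equation}\label{y}
y(t)\leq\osc\ti\vp_t\leq(n+1)y(t)+C .
\end{equation}
In particular $y(t)$ increases to $+\infty$ as $t\to R$.

\begin{proof}[Proof of Theorem \ref{main}]
We start with the flow. Write $\D=\D_1$, $\phi_t=\vp_t-E(\vp_t)$, and
$$H(t)=\int_Xh_te^{h_t}\MA(\vp_t)=\int_X(h_te^{h_t}-e^{h_t}+1)\MA(\vp_t)>0 .$$
This is the functional studied in \cite{He}. Since $h_t$ is bounded,
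\begin{equation}\label{H}
-\frac d{dt}\D(\vp_t)=\int_Xh_t(e^{h_t}-1)\MA(\vp_t)\asymp\int_Xh_t^2\,\MA(\vp_t)\asymp H(t).
\end{equation}

Let $d$ be the Mabuchi distance, computed with the measures $\MA$. By Chen \cite{Ch}, two K\"ahler potentials $\phi,\psi$ are joined by a weak geodesic $(u_s)_{0\leq s\leq1}$, which is $C^1$, and when the endpoints vary smoothly
\begin{equation}\label{var}
\tfrac12\,\delta\big(d(\phi,\psi)^2\big)=\int_X\dot u_1\,\delta\psi\,\MA(\psi)-\int_X\dot u_0\,\delta\phi\,\MA(\phi).
\end{equation}
We also have $|\dot u_s|\leq\|\phi-\psi\|_\infty$ and $\int_X\dot u_0\MA(\phi)=E(\psi)-E(\phi)$, and $\D(u_s)$ is convex in $s$ \cite{Be}. For $\phi=\phi_t$, convexity gives
\begin{equation}\label{conv}
\int_X\dot u_0(e^{h_t}-1)\MA(\vp_t)\leq\D(\psi)-\D(\vp_t).
\end{equation}
Darvas \cite{Da} proved that $\int_X|\phi-\psi|\,(\MA(\phi)+\MA(\psi))\leq C_n\,d(\phi,\psi)$. So if the metrics defined by $\phi$ and $\psi$ both satisfy \eqref{green}, then
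\begin{equation}\label{supd}
\|\phi-\psi\|_\infty\leq Cd(\phi,\psi)+C .
\end{equation}

\medskip\noindent
{\em The flow when $R=1$.} By Theorem \ref{crit} and \eqref{H}, $\int_0^\infty H\,dt<\infty$. Also $\D(\vp_t)$ is bounded, and then so is $E(\vp_t)$ by \eqref{pere}. Put $\ell(t)=\int_0^t\sqrt{H}$. Since $\dot\phi_t$ is $-h_t$ minus its average, the path $\phi_t$ has speed at most $C\sqrt H$, and \eqref{supd} gives
\begin{equation}\label{len}
\|\vp_t-\vp_{t'}\|_\infty\leq C|\ell(t)-\ell(t')|+C .
\end{equation}
In particular $\ell(t)\to\infty$.

Let $\psi$ be a K\"ahler potential with $E(\psi)=0$. By \eqref{var}, the derivative of $\frac12d(\phi_t,\psi)^2$ is $\int_X\dot u_0h_t\MA(\vp_t)$. As $|e^{h_t}-1-h_t|\leq Ch_t^2$, it follows from \eqref{conv} that
\begin{equation}\label{evi}
\frac12\frac d{dt}d(\phi_t,\psi)^2\leq\D(\psi)-\D(\vp_t)+C\|\phi_t-\psi\|_\infty H(t).
\end{equation}
Without its last term, this is the usual variational inequality for the gradient flow of a convex function. The integrability of the quadratic error was used by Lam \cite[Theorem 1.6]{La} to compare \eqref{flow1} with the gradient flow of $\D$.

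Fix $T\geq2$, and let $\psi$ be given by Theorem \ref{crit} with $\ve=1/T$, normalized by $E(\psi)=0$. Set $r(t)=d(\phi_t,\psi)$ and $\mathcal E(t)=\D(\vp_t)-\inf\D\geq0$. Since $\phi_0=0$, we have $r(0)\leq\|\psi\|_\infty\leq C\log T$. Applying \eqref{supd} to $\phi_t$ and $0$ gives $\|\phi_t-\psi\|_\infty\leq C(r(t)+\log T)$. Integrating \eqref{evi}, we get for $t\leq T$
$$\frac12r(t)^2+\int_0^t\mathcal E\leq C(\log T)^2+1+C\Big(\max_{[0,T]}r+\log T\Big).$$
Hence $\max_{[0,T]}r\leq C\log T$, and so $\osc\vp_T\leq C\log T$. This is the upper bound in \eqref{rate1}. We also obtain $\int_0^T\mathcal E\leq C(\log T)^2$. Integrating by parts and using \eqref{H}, this implies $\int_0^TtH\,dt\leq C(\log T)^2$. By the Cauchy-Schwarz inequality on $[1,T]$,
\begin{equation}\label{len2}
\ell(T)\leq C(\log T)^{3/2}.
\end{equation}

For the lower bound we use the following differential inequality. The idea of controlling the Ricci potential through the $\db$ operator on vector fields is taken from Phong-Song-Sturm-Weinkove \cite{PSSW}.

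\begin{prop}\label{decay}
If $R=1$, then $H'(t)\leq-ce^{-C\osc\vp_t}H(t)$ for all $t\geq0$.
\end{prop}
\begin{proof}
Since $\D$ is bounded below, so is the K-energy, and the Futaki invariant of $X$ vanishes. Write $h=h_t$ and $\mu=e^h\MA(\vp_t)$, and take all norms in $L^2(\mu)$. From $\dot h=\Delta h+h-H$ and $\dot\mu=(h-H)\mu$ we get
$$-H'=\|\db h\|^2-\|h-H\|^2 .$$
For a complex function $f$ put $Z_f=g^{i\bar j}f_{\bar j}\de_i$ and $\Box f=-\Delta f-Z_f(h)$, so that $\Box=\db^*\db$ on $L^2(\mu)$. By Futaki \cite{Fu}, if $\Box f=\kappa f$ then $(\kappa-1)\|Z_f\|^2=\|\db Z_f\|^2$, and $f\mapsto Z_f$ maps the eigenspace $\kappa=1$ onto $H^0(X,TX)$. If $\kappa>1$ then $Z_f$ is orthogonal to $H^0(X,TX)$, so \eqref{vf} and \eqref{pere} give $\kappa-1\geq ce^{-C\osc\vp_t}$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces with $\kappa>1$. Since $H$ is the $\mu$-average of $h$, we conclude that
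$$-H'\geq ce^{-C\osc\vp_t}\|\Pi h\|^2 .$$
The function $1-e^{-h}$ is orthogonal to the constants. If $\Box f=f$, then
$$\int_Xf(1-e^{-h})\mu=-\int_Xf\,\MA(\vp_t)=\int_XZ_f(h)\MA(\vp_t)=0,$$
the last integral being the Futaki invariant of $Z_f$. Thus $1-e^{-h}$ lies in the range of $\Pi$. Using again that $h$ is bounded,
$$c\|h\|^2\leq\langle h,1-e^{-h}\rangle=\langle\Pi h,1-e^{-h}\rangle\leq C\|\Pi h\|\,\|h\| .$$
So $\|\Pi h\|^2\geq c\|h\|^2\geq cH$.
\end{proof}

Given $t$, choose $t'$ with $\ell(t')=\ell(t)+1$. By \eqref{len}, $\osc\vp_s\leq\osc\vp_t+C$ for $s\in[t,t']$, so on this interval $(\sqrt H)'\leq-ce^{-C\osc\vp_t}\sqrt H$. Integrating,
$$\sqrt{H(t)}\geq ce^{-C\osc\vp_t}.$$
On the other hand $H$ is decreasing and integrable, so $H(t)\leq C/t$. Therefore $\osc\vp_t\geq c\log t-C$, which completes the proof of \eqref{rate1} for $R=1$.

To prove \eqref{U}, define $T_k$ by $\ell(T_k)=k^{9/4}$, and set
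$$U=-1+a\sum_{k\geq1}k^{-5/4}\Big(\vp_{T_k}-\sup_X\vp_{T_k}\Big),\qquad a^{-1}=\sum_{k\geq1}k^{-5/4}.$$
The functions in brackets are nonpositive and uniformly bounded in $L^1$, so $U$ is $\omega_0$-plurisubharmonic and integrable. For $t\in[T_k,T_{k+1}]$ we have $\|\vp_t-\vp_{T_k}\|_\infty\leq Ck^{5/4}$ by \eqref{len}, and therefore
$$-\vp_t+\sup_X\vp_t\leq Ck^{5/4}|U| .$$
If also $t\geq 2$, then \eqref{len2} gives $k^{9/4}\leq C(\log t)^{3/2}$, that is, $k^{5/4}\leq C(\log t)^{5/6}$. This proves \eqref{U}, the range $t\leq T_1$ being trivial. We now define, for any value of $R$,
\begin{equation}\label{P}
P=\Big\{x\in X:\ \vp_t(x)\big/\sup_X\vp_t\text{ does not tend to }1\text{ as }t\to\infty\Big\}.
\end{equation}
Clearly \eqref{alltimes} holds outside $P$. By \eqref{rate1} and \eqref{U}, $P$ is contained in the pluripolar set $\{U=-\infty\}$.

Let $\vp_t'$ be the potentials of the flow starting at $\omega_0'=\omega_0+\ddbar v$, let $H^{\circ}(t)$ be the function $H$ for this flow, and put $\phi_t'=v+\vp_t'-E(v+\vp_t')$ and $\varrho=d(\phi_t,\phi_t')$. We use \eqref{var} and add the inequalities \eqref{evi} for the two flows. The values of $\D$ cancel, and by \eqref{supd}
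$$(\varrho^2)'\leq C(\varrho+1)(H+H^{\circ}).$$
So $\varrho$ is bounded, which one could also deduce from \cite[Theorem 1.6]{La}. By \eqref{supd} and the boundedness of the energies, $\|\vp_t-\vp_t'\|_\infty$ is bounded as well. Hence $P$ does not depend on $\omega_0$.

\medskip\noindent
{\em The flow when $R<1$.} For $s<R$ put $\psi=\ti\vp_s-E(\ti\vp_s)$. Concavity of $t\mapsto\D_t(\psi)$ gives
$$\D(\psi)\leq\beta(s)-(1-s)y(s)\leq-(1-R)y(s),$$
while $\|\psi\|_\infty\leq(n+1)y(s)+C$. Insert this $\psi$ in \eqref{conv}, divide by $y(s)$, and let $s\to R$ with $t$ fixed. We find
$$\int_X|e^{h_t}-1|\MA(\vp_t)\geq\frac{1-R}{n+1}.$$
By \eqref{H} it follows that $\osc\vp_t\geq-\D(\vp_t)\geq ct$. Together with \eqref{pere} this proves \eqref{rate1}.

Let $\|\cdot\|_t$ be the norm on $H^0(X,K_X^{-m})^*$ dual to the $L^2$ norm in \eqref{pc0}. It is shown in \cite[Sections 2 and 3]{CSW} that, for $m$ sufficiently divisible, this space has a splitting $W_1\oplus\dots\oplus W_p$ and there are numbers $\lambda_1>\dots>\lambda_p$ such that
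$$\log\|v\|_t^2=\max_j\big(m\lambda_jt+\log\|v_j\|_0^2\big)+o(t),$$
uniformly in $v=\sum v_j\neq0$. (The potentials in \cite{CSW} differ from ours by bounded constants, by \eqref{pere}.) Let $v(x)$ be evaluation at $x$ in a $|\cdot|_0$-unit frame. Then \eqref{pc0} becomes
$$\vp_t(x)=\max_j\Big(\lambda_jt+\frac1m\log\|v_j(x)\|_0^2\Big)+o(t),$$
uniformly on $X$. The vectors $v(x)$ span the whole space, so $\{v_1=0\}$ is a proper subvariety. Thus $t^{-1}\sup_X\vp_t\to\lambda_1$, which is positive by \eqref{rate1}. The set \eqref{P} equals $\{v_1=0\}$, and $\vp_t/t\to\lambda_1$ locally uniformly on its complement. It is nonempty by \eqref{pere}. Finally, $P$ is the base locus of the smallest nonzero step of the filtration of $H^0(X,K_X^{-m})$ by the growth rate of the $L^2$ norm. This filtration is independent of $\omega_0$ by \cite[Corollary 1.4]{HL}. This completes the proof of (c).

\medskip\noindent
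{\em The continuity method.} By \eqref{lip}, $\D_R(\psi)=\lim_{s\to R}\D_s(\psi)$ for each $\psi$, so $\inf \D_R\geq\beta(R):=\lim_{s\to R}\beta(s)$. In fact equality holds, as shown in \eqref{betaR} below. Let $\psi$ be given by Theorem \ref{crit} with $\ve=R-t$. By concavity of $\beta$ and \eqref{lip},
$$(R-t)y(t)\leq\beta(t)-\beta(R)\leq\D_t(\psi)-\inf\D_R\leq(R-t)(1+\osc\psi).$$
With \eqref{y}, this is the upper bound in \eqref{rate2}.

For the lower bound put $w=\de_t\ti\vp_t$ and $Z=\ti g^{i\bar j}w_{\bar j}\de_i$, and take all norms with respect to $\ti\omega_t$ and $\MA=\MA(\ti\vp_t)$. Differentiating \eqref{ma} gives $\Delta w+tw=-\ti\vp_t$, and differentiating $y$ gives
$$y'=-\int_X\ti\vp_t\,\Delta w\,\MA=\int_XZ(\ti\vp_t)\MA .$$
The Bochner formula and \eqref{cont1} then show that
\begin{equation}\label{boch}
y'=\int_X(\Delta w+tw)\Delta w\,\MA=\|\db Z\|^2+(1-t)\int_X|Z|^2_{\omega_0}\MA .
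\end{equation}
We claim that there is a vector field $Z_0$ with
$$\int_XZ_0(\ti\vp_t)\MA=0,\qquad\|Z-Z_0\|\leq Ce^{C\osc\ti\vp_t}\sqrt{y'} .$$
If $R<1$ we take $Z_0=0$, and use the last term of \eqref{boch} together with \eqref{c2}. If $R=1$ we take the holomorphic field given by \eqref{vf}. Its Futaki invariant vanishes, and $-(1-t)\ti\vp_t$ is a Ricci potential for $\ti\omega_t$, so the integral is zero in this case too.

Since $\Delta\ti\vp_t\leq n$, we have
$$\|\de\ti\vp_t\|^2=\int_X\Big(\sup_X\ti\vp_t-\ti\vp_t\Big)\Delta\ti\vp_t\,\MA\leq n\osc\ti\vp_t .$$
Hence $y'\leq\|Z-Z_0\|\,\|\de\ti\vp_t\|\leq Ce^{C\osc\ti\vp_t}\sqrt{y'}$. By \eqref{y}, $y'\leq Ce^{Ay}$ for a uniform $A>0$. As $y\to\infty$ when $t\to R$, integrating from $t$ to $R$ gives $e^{-Ay(t)}\leq C(R-t)$. This is the lower bound in \eqref{rate2}.

It remains to prove (b), for which we argue as in \cite{MT}. Diagonalize the inner product in \eqref{pc0} with respect to a fixed one, and keep only the term with the largest coefficient. This gives a section $\sigma_t$, of unit length for the fixed inner product, such that
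$$\vp\geq\sup_X\vp+\frac1m\log|\sigma_t|_0^2-C .$$
Along a subsequence $\sigma_{t_i}\to\sigma\neq0$, and we let $S=\{\sigma=0\}$. Then $\vp-\sup_X\vp$ is bounded along this subsequence on each compact subset of $X\backslash S$. Now (b) follows from (a), \eqref{ma} and \eqref{pere}.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{sect3}

From the previous section we use only the estimates that precede the proof of Theorem \ref{main}. The potentials $\ti\vp_t$ will turn out to minimize $\D_R$ asymptotically, but their size is not controlled. We therefore extend $\ti\omega_t$, up to a small error in the potential, to a K\"ahler metric on a fixed projective space. We then restrict this metric to another copy of $X$, close to the first one and given by a linear transformation of controlled size.

For $R/2\leq t<R$, give $K_X^{-1}$ the Hermitian metric $e^{-\ti\vp_t}|\cdot|_0^2$, whose curvature is $\ti\omega_t$. Let $L=K_X^{-m_0}$, and give $H_k=H^0(X,L^k)$ the norm $\|\sigma\|^2=k^n\int_X|\sigma|^2\MA(\ti\vp_t)$. Let $\rho_k=\sum_a|\sigma_a|^2$, where $\{\sigma_a\}$ is an orthonormal basis of $H_k$. The metrics $\ti\omega_t$ have positive Ricci curvature and uniformly bounded Sobolev constants. Under these hypotheses K. Zhang \cite{ZK}, building on Liu-Sz\'ekelyhidi \cite{LS}, proved that $m_0$ and $B\geq 1$ can be chosen so that
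\begin{equation}\label{zhang}
B^{-2}\leq\rho_k\leq B^2\quad\text{for all }k\geq1\text{ and }R/2\leq t<R .
\end{equation}
We may assume that $L$ is very ample.

Put $q=n+2$ and $m=qm_0$, and fix a basis $s=(s_0,\dots,s_N)$ of $H^0(X,K_X^{-m})$. Each $g\in GL(N+1,\C)$ defines an embedding $\iota_g=[gs]:X\to\PP^N$. For $u\in C^\infty(\PP^N)$ we write
$$\psi_{g,u}=\frac1m\big(\log|gs|_0^2+u\circ\iota_g\big),\qquad\psi_g=\psi_{g,0},\qquad\theta_g=\omega_0+\ddbar\psi_g=\frac1m\iota_g^*\FS,$$
where $\FS=\ddbar\log|w|^2$. Choose $g_t$ so that $g_ts$ is an orthonormal basis of $H_q$. Then
\begin{equation}\label{gt}
\psi_{g_t}-\ti\vp_t=\frac1m\log\rho_q=O(1).
\end{equation}

The iteration of Skoda's theorem in the next proof is due to Guo-Ko\l odziej-Song-Sturm \cite{GKSS}, following Li \cite{Li2}. They use it to prove H\"older estimates on $X$. We carry it out in the ambient space, in order to get a plurisubharmonic extension.

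\begin{prop}\label{ext}
For $R/2\leq t<R$ and $0<\ve\leq\frac12$ there is $u\in C^\infty(\PP^N)$ with $\FS+\ddbar u>0$ such that
$$\|u\|_\infty\leq C,\qquad\|u\|_{C^3}\leq\ve^{-C},\qquad\|\psi_{g_t,u}-\ti\vp_t\|_\infty\leq\ve,$$
where $C$ is independent of $t$ and $\ve$.
\end{prop}
\begin{proof}
Let $l\geq(n+2)k$, and let $\{\sigma_a\}$ be an orthonormal basis of $H_k$. The bundle $L^{l-(n+2)k}\otimes K_X^{-1}$ has positive curvature if the last factor is given the metric $\ti\omega_t^n$. By Skoda's division theorem \cite{Sk}, each $f\in H_l$ can then be written as $\sum_a\sigma_af_a$ with $f_a\in H_{l-k}$ and
$$\int_X\frac{\sum_a|f_a|^2}{\rho_k^{n+1}}\,\ti\omega_t^n\leq(n+1)\int_X\frac{|f|^2}{\rho_k^{n+2}}\,\ti\omega_t^n .$$
So by \eqref{zhang} the multiplication map $H_k\otimes H_{l-k}\to H_l$ has a right inverse of norm at most $C$. Let $\Phi_k$ be the evaluation map from the unit circle bundle of $L^{-1}$ to $H_k^*$, so that $|\Phi_k|^2=\rho_k$. Transposing the right inverse, we see that $\Phi_l$ is the image of $\Phi_k\otimes\Phi_{l-k}$ under a linear map of norm at most $C$.

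For $j\geq2$ put $k=k(j)=\max(1,\lfloor j/q\rfloor)$. Both $k$ and $j-k$ are at most $\gamma j$, where $\gamma=1-\frac1{2q}$. We claim that
$$\Phi_{qj}=A_j(\Phi_{qk}\otimes\Phi_{q(j-k)}),\qquad\|A_j\|\leq C_0,$$
for linear maps $A_j$ and a uniform $C_0\geq 1$. For $j\geq q$ this has just been shown. For $j<q$ we divide $q$ times by the sections of $L$, which expresses $\Phi_{qj}$ through $\Phi_1^{\otimes q}\otimes\Phi_{q(j-1)}$. In turn $\Phi_1^{\otimes q}$ is the image of $\Phi_q$ under the transpose of the multiplication map $H_1^{\otimes q}\to H_q$, which is bounded by \eqref{zhang}. This proves the claim.

Identify $H_q^*$ with $\C^{N+1}$ using the basis $g_ts$, and let $\Sigma\subset\C^{N+1}$ be the image of $\Phi_q$. Define polynomial maps $p_j:\C^{N+1}\to H_{qj}^*$, homogeneous of degree $j$, by
$$p_1(w)=w,\qquad p_j=A_j(p_k\otimes p_{j-k}).$$
By induction $|p_j(w)|\leq C_0^{j-1}|w|^j$ and $p_j\circ\Phi_q=\Phi_{qj}$. In particular $B^{-1}\leq|p_j|\leq B$ on $\Sigma$. Choose $\kappa>0$ with $2C_0(B+1)\gamma^\kappa\leq1$. Then
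\begin{equation}\label{poly}
|p_j(w)-p_j(z)|\leq j^\kappa|w-z|\quad\text{if }z\in\Sigma,\ |w-z|\leq j^{-\kappa}.
\end{equation}
Indeed this is clear for $j=1$. If it holds for smaller indices, then $|p_k(w)|$ and $|p_{j-k}(w)|$ are at most $B+1$, and so the left side is at most $2C_0(B+1)(\gamma j)^\kappa|w-z|$.

Now consider the plurisubharmonic function
$$\Psi_j(w)=\max\Big(\frac1j\log|p_j(w)|^2,\ \log\frac{|w|^2}{4B^2}\Big).$$
The difference $\Psi_j-\log|w|^2$ descends to $\PP^N$ and is bounded by a uniform constant. By \eqref{poly}, $|\Psi_j|\leq C/j$ within distance $j^{-\kappa}/(2B)$ of $\Sigma$. We average $\Psi_j-\log|w|^2$ over the action of $U(N+1)$, using a standard mollifier at scale $cj^{-\kappa}$, and multiply the result by $1-1/j$. This gives a smooth function $u$ with $\FS+\ddbar u>0$, $\|u\|_\infty\leq C$ and $\|u\|_{C^3}\leq Cj^{3\kappa}$, such that
$$\big|u([z])+\log|z|^2\big|\leq C/j\quad\text{for }z\in\Sigma .$$
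The last bound says that $|u\circ\iota_{g_t}+\log\rho_q|\leq C/j$. In view of \eqref{gt}, it suffices to take $j=\lceil C/\ve\rceil$.
\end{proof}

The second copy of $X$ will be provided by the following lemma. We refer to \cite{BCR} for the basic properties of semialgebraic sets.

\begin{lemma}\label{semi}
Let $\mathcal G$ be a semialgebraic subset of a Euclidean space, $Q$ an open Euclidean ball, and $K$ a compact semialgebraic set. Let $(g,\xi)\mapsto f_g(\xi)$ be a semialgebraic map $\mathcal G\times Q\to K$, not necessarily continuous. Given a sequence $g_i\in\mathcal G$, there is a semialgebraic map $f_\infty:Q\to K$ such that $f_{g_i}\to f_\infty$ in $L^1(Q)$ along a subsequence, and such that for all small $\delta>0$ some $g(\delta)\in\mathcal G$ satisfies
$$|g(\delta)|\leq\delta^{-C},\qquad\|f_{g(\delta)}-f_\infty\|_{L^1}\leq C\delta .$$
\end{lemma}
\begin{proof}
Let $\Gamma_g\subset\overline Q\times K$ be the closure of the graph of $f_g$. Along a subsequence $\Gamma_{g_i}$ has a limit $\Gamma_\infty$ for the Hausdorff distance $d_H$. Hausdorff limits of a semialgebraic family of compact sets are semialgebraic (see \cite{LSp}). Since $\Gamma_\infty$ projects onto $\overline Q$, it contains the graph of a semialgebraic map $f_\infty:Q\to K$. We claim that for $0<\delta<1$
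\begin{equation}\label{haus}
d_H(\Gamma_g,\Gamma_\infty)<\delta\quad\Longrightarrow\quad\|f_g-f_\infty\|_{L^1}\leq C\delta .
\end{equation}
We may treat each real component separately. For $\xi\in Q$, some point of the graph of $f_g$ is at distance less than $\delta$ from $(\xi,f_\infty(\xi))$. Hence
$$|f_g(\xi)-f_\infty(\xi)|\leq\delta+\osc_{B(\xi,\delta)\cap Q}f_g .$$
Let $Y_{g,a}$ be the boundary in $Q$ of $\{f_g>a\}$. If $a$ lies strictly between the infimum and the supremum of $f_g$ on the connected set $B(\xi,\delta)\cap Q$, then $\mathrm{dist}(\xi,Y_{g,a})<\delta$. By Fubini's theorem,
$$\int_Q\osc_{B(\xi,\delta)\cap Q}f_g\,d\xi\leq\int_{-C}^C\mathrm{vol}\{\xi\in Q:\mathrm{dist}(\xi,Y_{g,a})<\delta\}\,da .$$
The sets $Y_{g,a}$ form a semialgebraic family and have empty interior, so each lies in a real algebraic hypersurface of bounded degree. The volume on the right is therefore at most $C\delta$ \cite{Wo}, and \eqref{haus} follows.

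This gives the convergence in $L^1$. Moreover the set of pairs $(\delta,g)$ with $d_H(\Gamma_g,\Gamma_\infty)<\delta$ is semialgebraic and has a nonempty fiber over each $\delta>0$. It thus has a semialgebraic section $g(\delta)$, and a semialgebraic function of $\delta$ is bounded by a power of $1/\delta$ near zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $t_i\to R$, and write $g_i$, $\ti\vp_i$, $\ti\omega_i$ for $g_{t_i}$, $\ti\vp_{t_i}$, $\ti\omega_{t_i}$. We pass to subsequences freely.

\medskip\noindent
{\em Step 1: a formula for $\D_R$.} We may assume that the cycles $\iota_{g_i}(X)$ converge. Projecting from a linear subspace disjoint from the limit, we find a linear map $\pi:\C^{N+1}\to\C^{n+1}$ and $c_0>0$ such that all $g_i$ lie in the semialgebraic set
$$\mathcal G=\{g\in GL(N+1,\C):\ |\pi gs|_0\geq c_0|gs|_0\text{ on }X\}.$$
We embed $\mathcal G$ in a Euclidean space by $g\mapsto(g,g^{-1})$. Fix $u_0\in C^\infty(\PP^N)$ which equals $\log(|\pi w|^2/|w|^2)$ where $|\pi w|\geq c_0|w|$. For $g\in\mathcal G$ put
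$$\hat E(g)=E(\psi_{g,u_0})=E\Big(\frac1m\log|\pi gs|_0^2\Big).$$

The function $e^{\hat E}$ is semialgebraic. This is a form of the known relation between $E$ and the Chow form \cite{ZS,Pa}, and we recall the argument. The $(n+1)\times(N+1)$ matrices $A$ for which $As$ has a zero on $X$ form an irreducible hypersurface $\{\mathrm{Ch}=0\}$. On its complement $e(A)=E(\frac1m\log|As|_0^2)$ is pluriharmonic. Indeed $\ddbar e$ is a multiple of the integral over $X$ of $(\ddbar\log|As|^2)^{n+1}$, a form which vanishes because it is pulled back from $\PP^n$. Being locally bounded above, $e$ extends to a plurisubharmonic function of all matrices. By the support theorem, $e-a\log|\mathrm{Ch}|^2$ is everywhere pluriharmonic for some $a$. Since $e(\zeta A)=e(A)+\frac1m\log|\zeta|^2$ for $\zeta\in\C^*$, continuity at $A=0$ forces $a=1/(m\deg\mathrm{Ch})$ and shows that the difference is constant.

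The number $R$ is rational \cite{BLZ}. Therefore
$$F_g=e^{R\hat E(g)}\left(\frac{|s|_0}{|gs|_0}\right)^{2R/m}\frac{\theta_{\mathrm{Id}}^n}{\theta_g^n}$$
is a positive semialgebraic function on $\mathcal G\times X$. If $b$ is the fixed smooth positive function $e^{-R\psi_{\mathrm{Id}}}\mu_0/\MA(\psi_{\mathrm{Id}})$, then
\begin{equation}\label{F}
bF_g\,\MA(\psi_g)=e^{-R(\psi_g-\hat E(g))}\mu_0 .
\end{equation}

Let $\mathbb G\to\PP^N$ be the bundle of complex $n$-planes in $T\PP^N$, and let $\gamma_g:X\to\mathbb G$ be the Gauss map of $\iota_g$. For $u\in C^\infty(\PP^N)$ define $\eta_u\in C^\infty(\mathbb G)$ by
$$\eta_u(T)=\frac u{m(n+1)}\sum_{j=0}^n\frac{\big((\FS+\ddbar u)^j\wedge\FS^{n-j}\big)|_T}{\FS^n|_T}.$$
The cocycle property of $E$ gives $E(\psi_{g,u})-E(\psi_g)=\int_X(\eta_u\circ\gamma_g)\MA(\psi_g)$. In particular $|\hat E(g)-E(\psi_g)|\leq C$.

Next we parametrize all the measures $\MA(\psi_g)$ by one probability space. Let $\nu$ be the degree of $\iota_g(X)$, let $Q$ be the unit ball in the space of complex $n\times(N+1)$ matrices, and give $\Omega=Q\times\{1,\dots,\nu\}$ the normalized Lebesgue measure. For almost every $\xi\in Q$ the system $\xi gs=0$ has exactly $\nu$ solutions in $X$. Call them $x_g(\xi,1),\dots,x_g(\xi,\nu)$, in lexicographic order for a fixed real algebraic embedding of $X$ in a Euclidean space. For the remaining $\xi$ let $x_g$ be a fixed point of $X$. Then $x_g$ is semialgebraic in all variables. By Crofton's formula it pushes the measure of $\Omega$ forward to $\MA(\psi_g)$.

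From now on we regard $F_g$ as a function on $\Omega$, by composing with $x_g$. Put $z_g=(x_g,\gamma_g\circ x_g):\Omega\to X\times\mathbb G$, and view $\eta_u$ and $b_u=be^{-Ru/m}$ as functions on $X\times\mathbb G$. By \eqref{F},
\begin{equation}\label{formula}
\D_R(\psi_{g,u})=-\log\int_\Omega b_u(z_g)F_g-R\int_\Omega(\eta_u-\eta_{u_0})(z_g).
\end{equation}
Embed $X\times\mathbb G$ as a real algebraic submanifold of a Euclidean space, and apply Lemma \ref{semi} to the $\nu$ components of $(z_g,(1+F_g)^{-1})$ together. We obtain semialgebraic maps $z_\infty:\Omega\to X\times\mathbb G$ and $F_\infty:\Omega\to[0,\infty]$ such that $z_{g_i}\to z_\infty$ and $(1+F_{g_i})^{-1}\to(1+F_\infty)^{-1}$ in $L^1$. We also obtain $g(\delta)\in\mathcal G$ with
\begin{equation}\label{close}
\|z_{g(\delta)}-z_\infty\|_{L^1}+\Big\|\frac1{1+F_{g(\delta)}}-\frac1{1+F_\infty}\Big\|_{L^1}\leq C\delta .
\end{equation}
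Since $g(\delta)$ and its inverse have norm at most $\delta^{-C}$,
\begin{equation}\label{size}
\osc\psi_{g(\delta)}\leq C\log\frac1\delta .
\end{equation}

\medskip\noindent
{\em Step 2: the lower bound.} We first show that $F_\infty<\infty$ almost everywhere. Otherwise, by \eqref{close}, the integral of $(1+F_{g(\delta)})^{-1}$ over a fixed set of positive measure is at most $C\delta$. The Cauchy-Schwarz inequality then gives $\int_\Omega F_{g(\delta)}\geq c/\delta$ for small $\delta$. By \eqref{formula}, \eqref{lip} and \eqref{size}, for $t<R$ we get
$$\D_t(\psi_{g(\delta)})\leq C-\big(1-C(R-t)\big)\log\frac1\delta .$$
For $t$ close to $R$ this tends to $-\infty$ as $\delta\to0$, contradicting $\D_t\geq\beta(t)$. Thus $F_\infty$ is finite almost everywhere, and $F_{g_i}\to F_\infty$ in measure.

Now let $f_i=\ti\omega_i^n/\theta_{g_i}^n$. The metrics $\theta_g$ are induced from $\PP^N$, so their bisectional curvatures have a uniform upper bound. By \eqref{chernlu} and \eqref{gt}, $\theta_{g_i}\leq C\ti\omega_i$, and hence
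$$\ddbar(-\log f_i)=\Ric(\ti\omega_i)-\Ric(\theta_{g_i})\geq-C\ti\omega_i .$$
The two metrics have the same volume, so $\sup_X(-\log f_i)\geq0$, and \eqref{green} gives $\int_X\log f_i\,\MA(\ti\vp_i)\leq C$. After composing $f_i$ with $x_{g_i}$ we therefore have
$$\int_\Omega f_i=1,\qquad\int_\Omega f_i\log f_i\leq C .$$
So the functions $f_i$ are uniformly integrable on $\Omega$. Combining \eqref{ma}, \eqref{gt}, \eqref{F} and $\beta(t_i)=-t_iE(\ti\vp_i)$ gives
\begin{equation}\label{compare}
F_{g_i}\asymp f_i\exp\big(-\beta(t_i)-(R-t_i)(\ti\vp_i-E(\ti\vp_i))\big).
\end{equation}

By \eqref{green}, $\int_X(\ti\vp_i-\inf\ti\vp_i)\MA(\ti\vp_i)\leq C$. As $E(\ti\vp_i)\geq\inf\ti\vp_i$, for $C_1$ large the set $\{\ti\vp_i-E(\ti\vp_i)\leq C_1\}$ has $\MA(\ti\vp_i)$-measure at least $3/4$. The same is true of $\{f_i\geq1/4\}$. Let $\Omega_i\subset\Omega$ be the preimage of the intersection of these two sets. Then $\int_{\Omega_i}f_i\geq1/2$, so $\Omega_i$ has measure at least $c$ by uniform integrability. On $\Omega_i$ we have $F_{g_i}\geq ce^{-\beta(t_i)}$ by \eqref{compare}. Since $F_{g_i}$ converges in measure to a finite function, $\beta(t_i)$ is bounded below.

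The decreasing function $\beta$ thus has a finite limit $\beta(R)$. By concavity, $(R-t)y(t)\leq\beta(t)-\beta(R)\to0$, so $(R-t)\osc\ti\vp_t\to0$ by \eqref{y}. From \eqref{lip} we get both $\D_R\geq\beta(R)$ and $\D_R(\ti\vp_t)\to\beta(R)$. Therefore
\begin{equation}\label{betaR}
\inf\D_R=\lim_{t\to R}\D_R(\ti\vp_t)=\beta(R)>-\infty .
\end{equation}

\medskip\noindent
{\em Step 3: almost minimizers.} We now know that \eqref{compare} reduces to $F_{g_i}\asymp f_i$. So the $F_{g_i}$ are uniformly integrable, $F_{g_i}\to F_\infty$ in $L^1$, and $0<\int_\Omega F_\infty<\infty$.

By Comte-Lion-Rolin \cite{CLR}, the measure of $\{F_\infty>M\}$ is a polynomial in globally subanalytic functions of $M$ and their logarithms. For large $M$ it is therefore either zero or asymptotic to $cM^{-r}(\log M)^k$, with $k\geq0$ an integer. Integrability forces $r>1$. Hence there is $\alpha>0$ such that
\begin{equation}\label{tail}
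\int_\Omega\max(F_\infty-M,0)\leq CM^{-\alpha}\quad\text{for }M\geq1 .
\end{equation}

Let $\ve>0$ be small, and put $M=\ve^{-1/\alpha}$ and $\delta=\ve^{A}$, where $A\geq 1$ is chosen below. Fix $i$ so large that
$$\|z_{g_i}-z_\infty\|_{L^1}+\|F_{g_i}-F_\infty\|_{L^1}\leq\delta,\qquad\D_R(\ti\vp_i)\leq\inf\D_R+\ve,$$
and let $u$ be given by Proposition \ref{ext} for $t_i$ and $\ve$. Since $\D_R$ is $2$-Lipschitz for the sup norm,
$$\D_R(\psi_{g_i,u})\leq\inf\D_R+3\ve .$$
We have $b_u\asymp1$, and the functions $b_u$, $\eta_u$, $\eta_{u_0}$ have Lipschitz constants at most $\ve^{-C_2}$, with $C_2$ independent of $\ve$, $i$ and $A$. Write $g=g(\delta)$. By \eqref{close}, the last term of \eqref{formula} changes by at most $C\ve^{-C_2}\delta$ when $g_i$ is replaced by $g$. For the first term, note that $\min(F,M)$ is a function of $(1+F)^{-1}$ with Lipschitz constant $(1+M)^2$. So \eqref{tail} and \eqref{close} give
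\begin{equation*}
\begin{split}
\int_\Omega b_u(z_{g_i})F_{g_i}&\leq\int_\Omega b_u(z_{g_i})\min(F_\infty,M)+C\ve\\
&\leq\int_\Omega b_u(z_g)\min(F_g,M)+CM^2\ve^{-C_2}\delta+C\ve\\
&\leq\int_\Omega b_u(z_g)F_g+C\ve,
\end{split}
\end{equation*}
if we choose $A=C_2+1+2/\alpha$. The left side is at least $c$, so for small $\ve$ we may take logarithms. By \eqref{formula},
$$\D_R(\psi_{g,u})\leq\D_R(\psi_{g_i,u})+C\ve\leq\inf\D_R+C\ve .$$
The function $\psi_{g,u}$ is a K\"ahler potential because $\FS+\ddbar u>0$. Its oscillation is at most $C\log(1/\ve)$, by \eqref{size} and $\|u\|_\infty\leq C$. Replacing $\ve$ by $\ve/C$ proves the theorem for small $\ve$, and the remaining values follow by enlarging $C$.
\end{proof}

\end{document}
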